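# The equivariant Chern–Connes character for all locally compact groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Puschnigg [P1] constructed local cyclic homology and a multiplicative character $KK_*\to HL_*$. Voigt [V2] extended both to totally disconnected groups, and noted that his construction meets technical difficulties for other groups. To my knowledge, this is still the most general group-equivariant result. For totally disconnected groups the character is computed on simplicial complexes in [V3].

For Lie groups there are partial results:

- Equivariant periodic cyclic homology exists [V1], but without a character on $KK^G$.
- For compact $G$ and a closed $G$-manifold $M$, the equivariant periodic homology of $C^\infty(M)$ is $K_G^*(M)\otimes_{R(G)}C^\infty(G)^G$ (Block, Brylinski; see [BG]).
- Gastaldi [Ga] transfers the Dirac and dual Dirac elements to periodic cyclic homology of smooth crossed products.

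We remove the hypothesis of total disconnectedness from Voigt's theorem. This requires defining the target $HL^G$, which is done in §2. Throughout, $G$ is a second countable locally compact group, and $A,B$ are separable $G$-$C^*$-algebras.

**Theorem.**

**(a)** There are additive maps
$$\mathrm{ch}:KK^G_*(A,B)\longrightarrow HL^G_*(A,B)$$
that take the Kasparov product to the composition product in all degrees and preserve the classes of equivariant $*$-homomorphisms. The theory $HL^G$ has six-term exact sequences in both variables for extensions with an equivariant completely positive contractive section.

**(b)** If $G$ is totally disconnected, $HL^G$ and $\mathrm{ch}$ are those of [V2], up to the normalising constant in odd degree.

**(c)** If $G$ is compact, $HL^G_*(\mathbb C,\mathbb C)$ is the algebra $\mathcal R(G)$ of smooth class functions, and $\mathrm{ch}$ is the character map. If $G$ is a compact Lie group, then
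$$KK^G_*(A,B)\otimes_{R(G)}\mathcal R(G)\xrightarrow{\ \cong\ }HL^G_*(A,B)$$
for $A$ in the thick subcategory and $B$ in the localising subcategory of $KK^G$ generated by $\mathbb C$.

**(d)** For any $G$, if $x\in KK_0^G(\mathbb C,\mathbb C)$ and $\mathrm{ch}(x)=0$, then $x$ restricts to zero in $R(K)$ for every compact subgroup $K$.

For a compact connected Lie group with torsion-free fundamental group, (c) applies to $A=C(M)$ for any closed smooth $G$-manifold $M$ and to every type I algebra $B$, by [DEM, §3].

For almost connected $G$ with maximal compact subgroup $K$, restriction identifies $\gamma KK_0^G(\mathbb C,\mathbb C)$ with $R(K)$ [K, §5]. So (d) shows that $\mathrm{ch}$ is injective on this summand.

**Methods and credit.** We use the $X$-complex and homotopy formula of Cuntz–Quillen [CQ], Puschnigg's derived ind-category [P1], and Voigt's paracomplexes [V1]. The analytic tensor algebra, the left ideal in Lemma 2, and the approximation method of §3 come from Meyer [M2], who builds on [P1]. The normalisation by $\sqrt{2\pi i}$ follows Cuntz [C].

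For a Lie group, the uncompleted complex of [V2] is not closed under its boundary operator. We therefore form the tensor algebra of a space of algebra-valued *functions on $G$*. We generate subcomplexes using compact subsets of $G$ in place of the Hecke algebra. Stability comes from Fell absorption. An explicit two-parameter homotopy calculation replaces both general excision and the exterior product.

## 1. Tensor algebras

Bornologies are convex, and their members are called *small*. Bornological tensor products are uncompleted. "Hull" means absolutely convex hull.

A subset $Y$ of a bornological algebra is *power-small* if $Y^\infty=\bigcup_{n\ge1}Y^n$ is small. An ideal is *analytically nilpotent* if all its small subsets are power-small. We use two elementary facts.

**(1.1)** Let $cY$ be power-small for some $c>1$, let $R$ be small, and fix $k$. Consider the elements $n^kw$, where $w$ is a product of $n$ factors, at most $k$ from $R$ and the rest from $Y$. They form a small set, being uniformly bounded multiples of products of at most $2k+1$ elements of $R\cup(cY)^\infty$.

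**(1.2)** If $2Y$ is power-small and $W$ is small in an analytically nilpotent ideal, then $Y+W$ is power-small. Indeed, $Y+W$ lies in the hull of $2Y\cup2W$. With $Y'=\{1\}\cup(2Y)^\infty$, products of elements of this union lie in $(2Y)^\infty\cup(2Y'WY')^\infty$.

Let $\ell:V\to E$ be a bounded linear map into a bornological algebra. Assume it intertwines a bounded operator $\theta$ on $V$ with a bounded algebra endomorphism $\theta$ of $E$. Put $TV=\bigoplus_{n\ge1}V^{\otimes n}$, with unitalisation $T^+V$. Let $\tau:TV\to E$ be the induced homomorphism and $JV$ its kernel.

Call a subset of $TV$ *short* if it is small in the direct sum bornology. Give $TV$ the bornology generated by the short sets and the sets $Z^\infty$ with $Z\subset JV$ short. Multiplication is bounded, because a short factor can be absorbed into an adjacent factor from $Z$. Every small subset of $JV$ lies in the hull of some $Z^\infty$, so $JV$ is analytically nilpotent. A homomorphism out of $TV$ is bounded if it is bounded on $V$ and takes short subsets of $JV$ to power-small sets.

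For $\ell=\mathrm{id}_E$, this is the usual analytic tensor algebra [V2, §5].

On words of length $n$, put
$$\lambda(v_1\cdots v_n)=\theta(v_n)v_1\cdots v_{n-1},\qquad N=1+\lambda+\dots+\lambda^{n-1}.$$
For words $x,y$, with $|y|$ the length of $y$, put
$$\natural(x\,dy)=\sum_{0\le j<|y|}\lambda^j(xy).$$

Let $Z\subset JV$ be short. Rotating a product $z_1\cdots z_m$ of elements of $Z$ breaks at most one factor and leaves the others in $Z\cup\theta Z$. There are $O(m)$ rotations. So (1.1) shows that $\lambda$, $N$ and the bilinear map $\natural$ are bounded. Splitting off the last letter is a bounded map $TV\to T^+V\otimes V$ for the same reason.

Define $X(TV)$ by $X_0=X_1=TV$ and
$$\partial=N:X_0\to X_1,\qquad \partial=1-\lambda:X_1\to X_0 .$$
Then $\partial^2=1-\theta$, with $\theta$ acting on every letter. This is the $\theta$-twisted $X$-complex, with the one-form $x\,dv$ written as $xv$.

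**Lemma 1.** Let $f_t:V\to V'$, $t\in[0,1]$, be linear maps commuting with $\theta$. Suppose each $t\mapsto f_t(v)$ is smooth with values in a finite-dimensional subspace, and the maps $f_t,\dot f_t$ are equibounded. Then there is an explicit odd operator $H$ with
$$\partial H+H\partial=Tf_1-Tf_0.$$
The operators $H$ and $Tf_t$ take short sets to small sets. For short $Z\subset JV$, they take $Z^\infty$ to a small set provided that $2\bigcup_tTf_t(Z\cup\theta Z)$ is power-small.

*Proof.* On words of length $n$, let $\delta_i$ apply $\dot f_t$ to the $i$-th letter and $f_t$ to the others. Put
$$h_0=\sum_{i<j\le n}\lambda^{n-j}\delta_i\ \text{ on }X_0,\qquad h_1=\delta_n\ \text{ on }X_1,\qquad H=\int_0^1h\,dt.\tag{1.3}$$
We have $\delta_i\lambda=\lambda\delta_{i-1}$, with indices modulo $n$. Telescoping gives
$$(1-\lambda)h_0+h_1N=\sum_i\delta_i=Nh_1+h_0(1-\lambda).$$
Since $\sum_i\delta_i=\frac d{dt}Tf_t$, the homotopy formula follows.

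On $z_1\cdots z_m$, the operator $h$ produces $O(m^2)$ terms. Each breaks or differentiates at most two factors, and the others lie in $Tf_t(Z\cup\theta Z)$. Apply (1.1), uniformly in $t$. Each integral is taken in a finite-dimensional space, so it lies in the hull of the values of its integrand. ∎

**Lemma 2.** Let $E=I\oplus Q$ bornologically, where $I$ is an ideal, $Q$ is a subalgebra, and both are $\theta$-invariant. Then $X(TI)\oplus X(TQ)\to X(TE)$ is a bounded homotopy equivalence, with explicit natural inverse and homotopies.

*Proof.* Put $U=T^+Q$ and $V=U\otimes I$. Define $\ell:V\to I$ by $\ell(u\otimes k)=\tau(u)k$, and let $\mathfrak L=TV$. Algebraically, $\mathfrak L\subset TE$ is the left ideal spanned by the words ending in $I$, and
$$TE=TQ\oplus(\mathfrak L\otimes U).\tag{1.4}$$

*Step 1: (1.4) holds bornologically.* Call the right-hand side $R$. The map $R\to TE$ is bounded, since short subsets of $JV$ map to small subsets of $JE$. Left multiplication $U\times\mathfrak L\to\mathfrak L$ is bounded, since it changes only the first $V$-letter. Hence $R$ is a bornological algebra.

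It remains to show that $JE$ is analytically nilpotent in $R$. We have $JE=JQ\oplus M$, where $M=JE\cap(\mathfrak L\otimes U)$ is an ideal. A small set $\Sigma\subset M$ lies in the hull of $\Lambda\otimes U_0$ for small sets $\Lambda\subset\mathfrak L$ and $U_0\subset U$. The sets $W=\Sigma\Lambda$ and $U_0W$ are small in $JV$, and
$$\Sigma^{2n}\subset\operatorname{hull}\big(W(U_0W)^{n-1}\otimes U_0\big).$$
So $M$ is analytically nilpotent. By (1.2), so is $JE$.

*Step 2: reduction to $\mathfrak L$.* Write $X(TE)=X(TQ)\oplus X'$ according to (1.4). Define $\iota:X(TV)\to X'$ as the inclusion in degree $0$, and by $lv\mapsto\natural(l\,dv)$ in degree $1$, for $l\in T^+V$ and $v\in V$. It is a chain map, because a rotation by one $V$-letter is the composite of the rotations by its $E$-letters.

For $l\in\mathfrak L$ and a word $u\in U$, put
$$r_0(lu)=\theta(u)l,\qquad r_1(lu)=\begin{cases}l&u=1,\\0&|u|>0,\end{cases}\qquad h(lu)=\natural(l\,du).$$
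Here $h$ maps $X'_0$ to $X'_1$. These maps are bounded by Step 1, and $r\iota=1$.

Telescoping gives $(1-\lambda)h=1-\iota r_0$. Moreover, $h(1-\lambda)w$ equals $w$ if $w$ ends in $Q$, and equals $w-\iota w$ if $w$ ends in $I$. Thus $[\partial,h]=1-\iota r$. Since $\iota$ is injective, $r$ is a chain map, and it is homotopy inverse to $\iota$.

*Step 3: reduction to $TI$.* The maps $f_t=(1-t)\ell+t\,\mathrm{id}_V$ satisfy $\ell f_t=\ell$, so $Tf_t$ preserves $JV$. Lemma 1 shows that $X(TI)\to X(TV)$ is a homotopy equivalence. ∎

## 2. Definition of the theory

### Smooth functions

We use Bruhat's smooth functions [Br]. A locally compact group $\Gamma$ has an open subgroup with arbitrarily small compact normal subgroups $\Delta$ whose quotients are Lie groups. Each $\Gamma/\Delta$ is a manifold.

A family of functions from $\Gamma$ to a Banach space is *small* if every point has a neighbourhood on which:

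- all members come from $C^\infty$ functions on one chart of one $\Gamma/\Delta$;
- for each multi-index, their derivatives take values in a common precompact set.

A function is *smooth* if it forms a small family on its own. Small families are preserved by bounded linear and bilinear operations. They are also preserved by pullback along multiplication, inversion and continuous homomorphisms, and by translation by compact sets. Write $\mathcal E$ for the bornological algebra of smooth scalar functions on $G$, with the conjugation action.

### The local category

A *paracomplex* is a $\mathbb Z/2$-graded bornological space $C$ with covariant actions of $G$ and $\mathcal E$, and a bounded odd operator $\partial$ commuting with them. We require $DL\Sigma$ to be small whenever $D\subset\mathcal E$ and $\Sigma\subset C$ are small and $L\subset G$ is compact. The bounded maps commuting with $G$, $\mathcal E$ and $\partial^2$ form a complex $\operatorname{Hom}(C,C')$.

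A small set $\Sigma$ of homogeneous elements generates a *piece* $\langle\Sigma\rangle$. This is the span of the sets $DL\partial^k\Sigma$, with the bornology that these sets generate. The pieces form a directed system of paracomplexes.

A linear map commuting with $G,\mathcal E,\partial^2$ is bounded on $\langle\Sigma\rangle$ as soon as it takes $\Sigma\cup\partial\Sigma$ to a small set. It then maps $\langle\Sigma\rangle$ boundedly into a piece.

Let $\mathcal P$ be the $\mathbb Z/2$-graded dg category of completions $P^c$ of pieces, in a fixed universe. Let $\mathbf D$ be the derived category of right dg $\mathcal P$-modules. We have a dg functor
$$\mathbf L(C)=\varinjlim_P\operatorname{Hom}(-,P^c),$$
where $P$ runs over the pieces of $C$. The graded morphism spaces are
$$\mathbf D_*(\mathbf LC,\mathbf LC')=H_*\Big(\operatorname*{holim}_P\varinjlim_{P'}\operatorname{Hom}(P^c,P'^c)\Big).$$
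Chain maps that are homotopic on every piece induce the same map on the homology of these dg modules.

### Admissible algebras

Let $G$ act on an algebra $\mathcal B$. A bornological algebra $E$ of functions $G\to\mathcal B$ is *admissible* if it is stable under $\mathcal E$ and under
$$(ga)(s)=g\cdot a(g^{-1}sg),\qquad(\theta a)(s)=s^{-1}\cdot a(s),$$
and the sets $DLS$ and $\theta S$ are small for small $S\subset E$. An *admissible map* is a bounded linear map induced by an equivariant linear map of the algebras $\mathcal B$.

Let $X(E)$ be the image of $X(TE)$ in $\prod_{s\in G}X(T\mathcal B)$, with the quotient bornology. Here $\theta=s^{-1}$ in the factor indexed by $s$. This is a paracomplex: a function in $\mathcal E$ acts on the first letter of a word, and a compact subset of $G$ takes short subsets of $JE$ to short subsets of $JE$. Put $\mathbf X(E)=\mathbf LX(E)$.

For admissible maps and decompositions, all formulas of §1 apply in each factor separately. They therefore descend to $X(E)$ and commute with $G$, $\mathcal E$ and $\partial^2$.

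Call $E$ *normed* if it has a submultiplicative norm, bounded on small sets, such that
$$S\text{ small and }\sup_{a\in S}\|a\|<1\quad\Longrightarrow\quad S\text{ is power-small}.\tag{$*$}$$

Give $A\otimes\mathbb K(L^2G)$ the diagonal action. Let $E(A)$ consist of the functions $a:G\to A\otimes\mathbb K(L^2G)$ such that:

- for some compact $L$, the function $a$ is supported in $L$ and takes values in $A\otimes\mathbb K(L^2(L))$;
- the function $(g,s)\mapsto g\cdot a(s)$ is smooth.

A set is small if one $L$ works for all its members and the functions $g\cdot a(s)$ form a small family. In particular, the values of a small set form a precompact set.

The algebra $E(A)$ is admissible, and the supremum norm satisfies $(*)$. Indeed, suppose $\|a\|\le r<1$ on $S$. By the Leibniz rule, an order-$k$ derivative of $g\cdot(a_1\cdots a_n)(s)$ locally has norm at most $C_kn^kr^{n-k}$. This tends to zero, and each $S^n$ is small. The supports and charts do not depend on $n$, so $S^\infty$ is small.

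**Definition.** Put $X(A)=X(E(A))$, $\mathbf X(A)=\mathbf X(E(A))$, and
$$HL^G_*(A,B)=\mathbf D_*(\mathbf X(A),\mathbf X(B)).$$

We write $E_0(A)$ for the normed admissible algebra defined in the same way without the factor $\mathbb K(L^2G)$.

## 3. The even character

**Lemma 3.** Let $E$ be normed admissible and $P$ a piece of $X(E)$. There are a small set $S\subset E$ and $\varepsilon>0$ with the following property.

Let $E'$ be a normed admissible algebra, isometrically contained in a normed algebra $E''$. Let $\varphi:E\to E''$ be a contractive homomorphism. If admissible maps $f_0,f_1:E\to E'$ are within $\varepsilon$ of $\varphi$ on $S$, then $X(f_0)$ and $X(f_1)$ are bounded and homotopic on $P$.

*Proof.* We first show that a small set $Y\subset TE'$ with $\|\tau y\|\le1/5$ for all $y\in Y$ is power-small.

Put $W=\tau Y$. The set $U=(4W)^\infty$ is small by $(*)$. Write $\hat a$ for the one-letter word $a$, and let
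$$\Omega=\{\widehat{uu'}-\hat u\hat u':u,u'\in U\}\subset JE'.$$
The hull $I$ of $\hat U\cup\Omega^\infty\cup\hat U\Omega^\infty$ is small and satisfies $\hat UI\subset2I$. So $\hat U/2$, which contains $2\hat W$, is power-small. Since $Y$ lies in the sum of $\hat W$ and a small subset of $JE'$, (1.2) applies.

Now let $P=\langle\Sigma\rangle$. Lift $\Sigma\cup\partial\Sigma$ into the hull of $R\cup Z^\infty$, with $R$ and $Z\subset JE$ short. Choose $S$ and $m$ such that $Z\cup\theta Z$ lies in the hull of $\bigcup_{k\le m}S^{\otimes k}$.

Put $c=\sup_S\|a\|$ and $f_t=(1-t)f_0+tf_1$. For $z\in Z\cup\theta Z$ we have $\tau T\varphi(z)=0$. Hence
$$\|\tau Tf_t(z)\|\le\max_{k\le m}\big((c+\varepsilon)^k-c^k\big)\le1/10$$
for sufficiently small $\varepsilon$. Apply Lemma 1. ∎

Subdividing the interval gives the following consequence.

**(3.1)** If a path of contractive admissible homomorphisms is norm-continuous, uniformly on each small set, then its endpoints induce homotopic maps on every piece.

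**Proposition 4.** Let $E_1\subset E_2\subset\dots\subset E$ be normed admissible algebras, with admissible isometric inclusions. Suppose there are admissible linear maps $\rho_n:E\to E_n$ such that $\|\rho_na-a\|\to0$ uniformly on small sets. Then
$$\varinjlim\mathbf X(E_n)\to\mathbf X(E)$$
is an isomorphism in $\mathbf D$. The sequence $E_n$ may be constant.

*Proof.* Fix a piece $P$ of $X(E)$. By Lemma 3, for large $n$ the map $X(\rho_n):P\to X(E_n)$ is bounded, and its composite into $X(E)$ is homotopic to the inclusion. This gives surjectivity on homology.

Suppose a piece $P'$ of $X(E_m)$ maps boundedly into $P$. For large $n$, Lemma 3 also shows that $X(\rho_n)|_{P'}$ is homotopic to the inclusion $P'\to X(E_n)$. This gives injectivity. ∎

**Lemma 5.** Let $(V,\pi)$ be a finite-dimensional unitary representation and $E$ an admissible algebra. The fibrewise formula
$$\operatorname{tr}_V\big((m_1\otimes a_1)\cdots(m_n\otimes a_n)\big)=\operatorname{Tr}(\pi(s)m_1\cdots m_n)\,a_1\cdots a_n$$
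defines a chain map $X(\operatorname{End}V\otimes E)\to X(E)$. If $p$ is the projection onto an invariant unit vector, and $E$ is $E(A)$ or $E_0(A)$, this map is inverse in $\mathbf D$ to the map induced by $\iota(a)=p\otimes a$.

*Proof.* The formula is equivariant and commutes with $\lambda$. The homomorphism $T(\operatorname{End}V\otimes E)\to\operatorname{End}V\otimes TE$ is bounded, because $\operatorname{End}V\otimes JE$ is analytically nilpotent. The coefficients of $\pi$ lie in $\mathcal E$. So $\operatorname{tr}_V$ is bounded, and clearly $\operatorname{tr}_VX(\iota)=1$.

Consider the two homomorphisms sending $m\otimes a$ to $m\otimes p\otimes a$ and to $p\otimes m\otimes a$. The flip on $V\otimes V$ is connected to $1$ through invariant unitaries, so (3.1) applies to them. Taking the trace over the first factor shows that $X(\iota)\operatorname{tr}_V$ is homotopic to the identity on every piece. Hence $\mathbf X(\iota)$ is a quasi-isomorphism. ∎

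We now use the universal property of Thomsen [T], in the form of [M1]. A functor from separable $G$-$C^*$-algebras to an additive category factors uniquely through an additive functor on $KK^G$ if it is split exact, homotopy invariant and stable. Stability means that it inverts
$$A\otimes\mathbb K(\mathcal H)\to A\otimes\mathbb K(\mathcal H')$$
for every inclusion of nonzero separable $G$-Hilbert spaces. We check these properties for $A\mapsto\mathbf X(A)$.

*Split exactness* is Lemma 2.

*Homotopy invariance.* Apply (3.1) to the endomorphisms $f(u)\mapsto f(tu)$ of $C([0,1],A)$. It shows that the inclusion of the constant functions induces a quasi-isomorphism. All evaluations are left inverses to this inclusion, so they agree in $\mathbf D$.

*Stability.* For trivial representations, use Lemma 5 and apply Proposition 4 to the compressions onto $M_n(A)$. They converge uniformly on precompact sets.

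For a general representation $\pi$, the unitary $\xi(x)\mapsto\pi(x)^{-1}\xi(x)$ of $L^2(G,\mathcal H)$ trivialises the action on $\mathcal H$ and preserves supports. It induces an isomorphism
$$E(A\otimes\mathbb K(\mathcal H))\cong E(A\otimes\mathbb K(\mathcal H_{\rm triv}))$$
compatible with inclusions. This reduces stability to the trivial case.

We obtain a functor $F:KK^G\to\mathbf D$, which defines $\mathrm{ch}$ in degree zero.

Applying the universal property to an arrow category gives a further fact.

**(3.2)** A transformation between additive functors on $KK^G$ that is natural for $*$-homomorphisms is natural for all $KK^G$-morphisms.

## 4. The odd character and exactness

Put $CA=C_0((0,1],A)$ and $SA=C_0((0,1),A)$. For a chain map $q:C\to C'$, let
$$\operatorname{Fib}(q)=C\oplus C'[1],\qquad\partial(y,w)=(\partial y,qy-\partial w).$$
Take $q=X(\mathrm{ev}_1):X(CA)\to X(A)$. Since $\mathbf X(CA)\cong0$, the inclusion of $X(A)[1]$ into $\operatorname{Fib}(q)$ is invertible in $\mathbf D$. So $y\mapsto(y,0)$ defines a natural odd morphism
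$$\sigma_A:\mathbf X(SA)\to\mathbf X(A).$$

### A formula for $\sigma$

For admissible $E$, declare a subset of $C^\infty[0,1]\otimes E$ small if the values and first derivatives of its members form a small subset of $E$. This is again an admissible algebra. If $E$ is normed, the supremum norm satisfies $(*)$, by the Leibniz rule and (1.1).

Define subalgebras with the subspace bornology:
$$\mathsf CE=\{a:a(0)=0\},\qquad\Pi E=\{a:a(0)=a(1)\},\qquad\mathsf SE=\mathsf CE\cap\Pi E.$$
Lemma 1, applied to the evaluations, gives a natural bounded operator $H$ with values in $X(E)$. It is closed on $X(\Pi E)$.

Apply Proposition 4 to $\mathsf CE(A)\subset E(CA)$, using the Bernstein operators. The inclusion is bounded by Arzelà–Ascoli. It follows that $\mathbf X(\mathsf CE(A))\cong0$.

Hence the chain map $y\mapsto(y,Hy)$ from $X(\mathsf CE(A))$ to $\operatorname{Fib}(q)$ vanishes in $\mathbf D$. Restricting it gives
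$$\sigma_A=-H\quad\text{on }\mathbf X(\mathsf SE(A)).\tag{4.1}$$

### The Bott element

For $(u,t)\in[0,1]^2$, put $z=\exp(2\pi iu)$, and define the unit vector
$$\xi=\Big(z\cos^2\tfrac{\pi t}2+\sin^2\tfrac{\pi t}2,\ (z-1)\cos\tfrac{\pi t}2\sin\tfrac{\pi t}2\Big).$$
The projection $e=\xi\xi^*$ equals $p=\operatorname{diag}(1,0)$ on the boundary of the square. Its entries lie in the algebraic tensor product $C^\infty[0,1]\otimes C^\infty[0,1]$.

With subscripts denoting derivatives, put
$$c_1=\iint\operatorname{Tr}(ee_ue_t),\qquad c_2=\iint\operatorname{Tr}(ee_te_u).$$
Since $\operatorname{Tr}(e\,de\,de)=d(\xi^*d\xi)$, Stokes' theorem gives $c_1-c_2=2\pi i$. So $[e]-[p]$ is a Bott generator. It defines an invertible element $\beta_A\in KK_0^G(A,S^2A)$.

**Proposition 6.** $\sigma_A\sigma_{SA}F(\beta_A)=2\pi i\cdot\mathrm{id}$.

*Proof.* Let $E=E(A)$. Define homomorphisms
$$\varphi_e,\varphi_p:E\to M_2(\mathsf S\mathsf SE\oplus E)\subset M_2(\Pi\Pi E)$$
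by $a\mapsto e\otimes a$ and $a\mapsto p\otimes a$. By Lemmas 2 and 5, $\operatorname{tr}\circ(X(\varphi_e)-X(\varphi_p))$ defines a morphism into $\mathbf X(\mathsf S\mathsf SE)$ that lifts $F(\beta_A)$.

The operator $HH$ annihilates the contribution of the constant $p$. By (4.1) and naturality of $H$, the morphism in the statement is therefore represented by
$$\Psi=HH\circ\operatorname{tr}\circ X(\varphi_e):X(E)\to X(E).$$

Integrate first in $t$ and then in $u$. By (1.3), the integrand of $HH$ on words of length $n$ is
$$\sum_{i<j}\lambda^{n-j}\delta^u_j\delta^t_i\ \text{ on }X_0,\qquad\sum_{i<j}\lambda^{n-j}\delta^u_i\delta^t_n\ \text{ on }X_1.$$
Each term contributes the trace of a product of $n$ copies of $e$, two of them differentiated. Since $ee_ue=ee_te=0$, only cyclically adjacent derivatives contribute.

For $n\ge3$, the surviving terms are as follows.

- On $X_0$, the pair $(1,n)$ has coefficient $c_1$, and the pairs $(j-1,j)$ have coefficient $c_2$.
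- On $X_1$, the pair $(n-1,n)$ has coefficient $c_1$, and the pairs $(1,j)$ have coefficient $c_2$.

In both degrees we obtain
$$\Psi=c_1+c_2(1+\lambda+\dots+\lambda^{n-2}).$$
This also holds for $n=2$, because $e_u=ee_u+e_ue$. For $n=1$, we have $\Psi=0$.

Let $\pi_1$ be the projection onto words of length one, which is bounded. Then
$$\lambda\Psi=c_1\lambda(1-\pi_1)+c_2(N-1).$$
The chain maps $1-\lambda$ and $N$ are null-homotopic, with homotopies the identity maps $X_0\to X_1$ and $X_1\to X_0$ respectively. So is $\pi_1=\pi_1N$. Therefore $\Psi\sim\lambda\Psi\sim c_1-c_2=2\pi i$. ∎

Thus $\sigma_A\sigma_{SA}$ is invertible for every $A$. Applying this to $A$ and to $SA$ shows that $\sigma_{SA}$ is invertible. Hence so is $\sigma_A$.

### Proof of (a)

Identify $KK^G_1(A,B)$ with $KK_0^G(SA,B)$. The product of odd classes $x:SA\to B$ and $y:SB\to B'$ is $\epsilon\,y\circ Sx\circ\beta_A$, where the universal sign $\epsilon$ depends on conventions. Choose $c$ with $c^2=2\pi i\epsilon$, and define
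$$\mathrm{ch}(x)=c\,F(x)\sigma_A^{-1}.$$

By (3.2), $\sigma$ is natural on $KK^G$. This gives multiplicativity for one even and one odd class. For two odd classes, Proposition 6 gives
$$\mathrm{ch}(y)\,\mathrm{ch}(x)=c^2F(y)F(Sx)\sigma_{SA}^{-1}\sigma_A^{-1}=F(\epsilon\,y\circ Sx\circ\beta_A).$$

For exactness, let $\mathsf H$ be a homological functor on $\mathbf D$, and suppress $F$ from the notation. For a $*$-homomorphism $f:A\to B$, consider the mapping cone extension $SB\xrightarrow{j}C_f\xrightarrow{q}A$. We claim that
$$\mathsf H(SA)\to\mathsf H(SB)\to\mathsf H(C_f)\tag{4.2}$$
is exact. The composite is zero because it is zero in $KK^G$.

Suppose $j_*x=0$. Then the image of $x$ in $\mathsf H(\operatorname{Fib}X(q))$ comes from some $y\in\mathsf H(\mathbf X(A)[1])$. Mapping the pair $C_f\to A$ to the pair $CB\to B$ gives $\sigma_Bx=f_*y$. Hence $x=(Sf)_*\sigma_A^{-1}y$, which proves the claim. This chase works in any abelian category, so it also covers cohomological functors.

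In the triangulated category $KK^G$ [MN], any two consecutive arrows of an exact triangle are isomorphic, up to sign, to a sequence $SA\to SB\to C_f$. Thus $HL^G$ is homological in its second variable and cohomological in its first. Extensions with equivariant completely positive contractive sections give exact triangles [MN], and the six-term sequences follow. ∎

## 5. Totally disconnected groups: proof of (b)

Let $G$ be totally disconnected. Voigt uses the algebra $\mathcal A=\mathfrak{Smooth}(A)\otimes\mathcal K_G$. Here $\mathcal K_G$ consists of the locally constant compactly supported kernels. The small subsets of $\mathfrak{Smooth}(A)$ are the precompact sets fixed by an open subgroup. Write $\mathcal O_G=C_c^\infty(G)$.

Put $E'=\mathcal O_G\otimes\mathcal A\subset E(A)$. Its small sets are the precompact subsets of $C^*$-subalgebras of the form $\mathbb C^m\otimes M_k(A^\Delta)$, with $\Delta$ compact open. So $(*)$ holds.

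Choose a decreasing neighbourhood basis $\Delta_n$ of open normal subgroups of a compact open subgroup $\Gamma_0$. Define $\rho_n$ by compressing to $L^2(G/\Delta_n)$ and then averaging the $A$-valued entries in row $x\Delta_n$ over $x\Delta_nx^{-1}$. This is an admissible map $E(A)\to E'$.

On operators supported in $m$ cosets of $\Gamma_0$, the maps $\rho_n$ have norm at most $m$ and converge pointwise to the identity. They therefore converge uniformly on precompact sets. Proposition 4 gives a natural isomorphism $\mathbf X(E')\cong\mathbf X(A)$.

A small subset of $\mathcal O_G$ lies in the span of the characteristic functions of finitely many disjoint compact open sets. Consequently $X(E')$ is bornologically $\mathcal O_G\otimes(T\mathcal A\oplus T\mathcal A)$. With its differential, it is exactly Voigt's $X_G(\mathcal T\mathcal A)$.

A small subset of this space has compact support in $s$ and is fixed by an open subgroup. On such a set, the actions of $G$, $\mathcal E$ and $\partial^2$ are implemented by $\mathcal O_G\rtimes G$, and conversely. So our pieces are Voigt's primitive subparacomplexes generated by small sets.

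Voigt defines $HL^G$ by homotopy classes of maps between the paracomplexes $Y=\operatorname{hocolim}_PP^c$ [V2, §§4, 6]. These lie in the localising subcategory of the homotopy category generated by the $P^c$.

The functor $Y\mapsto\operatorname{Hom}(-,Y)|_{\mathcal P}$ preserves cones. It preserves direct sums because a small generating set maps into a finite subsum. By Yoneda's lemma and dévissage, it is fully faithful on that localising subcategory. It sends $Y$ to $\operatorname{hocolim}_P\operatorname{Hom}(-,P^c)$, which is quasi-isomorphic to $\mathbf X(E')$. Thus the two theories agree, with their products.

The even characters agree by uniqueness. Voigt's odd character uses the boundary class of the universal extension. By naturality of boundary classes, it can equally be computed from the cone extension, whose boundary class is $\pm\sigma_A^{-1}$. So it is $\pm\sqrt{2\pi i}\,F(x)\sigma_A^{-1}$, which is our formula up to the normalising constant. ∎

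## 6. Compact groups: proof of (c)

Let $G$ be compact. Choose increasing finite-dimensional invariant subspaces $V_n\subset L^2G$ that contain the constants and have dense union. Apply Proposition 4 to the compressions $E(A)\to\operatorname{End}V_n\otimes E_0(A)$. Together with Lemma 5, this gives a natural isomorphism
$$\mathbf X(A)\cong\mathbf X(E_0(A)).\tag{6.1}$$

We have $E_0(\mathbb C)=\mathcal E$, with $\theta=1$. By $(*)$, every small subset of $\mathcal E$ has a power-small nonzero multiple. So $\mathcal E\otimes J\mathbb C$ is analytically nilpotent, and
$$X(\mathcal E)=\mathcal E\otimes X(T\mathbb C)$$
bornologically. A cofinal family of pieces is $\mathcal E\otimes W$, where $W$ runs over the normed subcomplexes of $X(T\mathbb C)$ spanned by small disks.

The non-equivariant computation of $HL(\mathbb C)$ says that $\tau:(W^c)_W\to\mathbb C$ is an isomorphism of inductive systems in the homotopy category of Banach complexes ([M2]; also [V2, §8] for the trivial group). Applying the dg functor $(\mathcal E\otimes-)^c$ gives
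$$\tau:\mathbf X(\mathbb C)\xrightarrow{\cong}\operatorname{Hom}(-,\mathcal E),\tag{6.2}$$
with $\mathcal E$ in degree zero. Hence $HL^G_*(\mathbb C,\mathbb C)=\mathcal E^G=\mathcal R(G)$.

Multiplication by class functions makes $\mathbf D$ linear over $\mathcal R(G)$. For a representation $V$, the class $[V]\otimes\mathrm{id}_A$ is the map
$$A\to\operatorname{End}(\mathbb C\oplus V)\otimes A,\qquad a\mapsto1_V\otimes a,$$
followed by the inverse of the corner embedding. By Lemma 5, $F$ sends it to multiplication by the character of $V$. So $\mathrm{ch}$ is $R(G)$-linear, and it is the character map for $A=B=\mathbb C$.

**Lemma 7.** For a compact Lie group $G$, the algebra $\mathcal R(G)$ is flat over $R(G)$.

*Proof.* We use two theorems of Malgrange [Ma, Ch. VI]. Smooth germs are flat over real analytic germs. A submodule of $C^\infty(G)^k$ generated by finitely many analytic vectors is closed.

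Let $\mathrm{Pol}\subset C^\infty(G)$ be the dense algebra of matrix coefficients. It is the coordinate ring of $G_{\mathbb C}$, so analytic germs are flat over it. The ring $\mathrm{Pol}^G=R(G)\otimes\mathbb C$ is noetherian.

Suppose $\sum_{i=1}^kr_if_i=0$, with $r_i\in\mathrm{Pol}^G$ and $f_i\in\mathcal R(G)$. Let $M\subset\mathrm{Pol}^k$ be the module of relations among the $r_i$. Flatness of germs and a partition of unity give $f=(f_i)\in C^\infty(G)M$. So $f$ lies in the closure of $M$.

Averaging over conjugation puts $f$ in the closure of $M^G$. Let $y_1,\dots,y_m$ generate $M^G$ over $\mathrm{Pol}^G$. By the closedness theorem, $f=\sum g_jy_j$ with smooth $g_j$. Averaging again makes the $g_j$ class functions. This is the equational criterion for flatness over $\mathrm{Pol}^G$, which is itself flat over $R(G)$. ∎

By Lemma 7 and §4, both sides of the map in (c) are homological in $B$ and cohomological in $A$. The map is bijective for $A=B=\mathbb C$.

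Proposition 4, applied to truncations, and Lemma 2 show that $F$ takes countable $c_0$-sums to direct sums. By (6.2), $\mathbf X(\mathbb C)$ is representable. Therefore $HL^G_*(\mathbb C,-)$ preserves these sums, as does $K^G_*$.

The five lemma now proves bijectivity for $A=\mathbb C$ and all stated $B$, and then for all stated $A$. ∎

## 7. Arbitrary groups: proof of (d)

Fix a compact subgroup $K$ and an element $s\in K$. Let $\mathfrak m\subset\mathcal E$ be the ideal of functions vanishing at $s$. For a paracomplex $P$, put
$$\Phi(P)=\big(P/(\mathfrak mP+\partial^2P)\big)^c.$$
This is a dg functor to ordinary $\mathbb Z/2$-graded complexes, and $\Phi(P)=\Phi(P^c)$. Its derived extension to $\mathbf D$ sends $\mathbf X(E)$ to $\varinjlim_P\Phi(P)$.

Write $\mathsf H(E)$ for the degree-zero homology of this complex, and $\mathsf H(A)=\mathsf H(E(A))$. Elements of $HL_0^G$ act on these vector spaces. We will find a nonzero $\zeta\in\mathsf H(\mathbb C)$ such that
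$$\mathrm{ch}(x)\zeta=\chi_{x|K}(s)\,\zeta,\tag{7.1}$$
where $\chi_{x|K}$ is the character of the restriction of $x$. Since characters determine elements of $R(K)$, this proves (d).

**Step 1: lifting from the fibre.** Let $\mathcal B_s$ be the algebra of values $a(s)$ for $a\in E(A)$, with the quotient bornology and $\theta=s^{-1}$. Choose compactly supported $\psi,\psi'\in\mathcal E$ with $\psi(s)=1$ and $\psi'=1$ on $\operatorname{supp}\psi$. Define
$$\kappa:X(T\mathcal B_s)\to X(A),\qquad\kappa(w)=\psi w,$$
where $w$ is viewed as a constant function.

If $Z\subset J\mathcal B_s$ is short, then $\psi'Z$ is the image of a short subset of $JE(A)$. The identity
$$\kappa(z_1\cdots z_n)=\psi\cdot(\psi'z_1)\cdots(\psi'z_n)$$
therefore shows that $\kappa$ is bounded.

We claim that for every small $\Sigma\subset X(A)$ there is a piece $P$ with
$$y-\kappa(y(s))\in\mathfrak mP\qquad(y\in\Sigma).\tag{7.2}$$

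For $a$ in a small subset of $E(A)$, Hadamard's lemma in a chart at $s$ and a cutoff give
$$a-\psi'a(s)=\sum_jf_ja_j.$$
Here the finitely many $f_j\in\mathfrak m$ are fixed, and the $a_j$ range over a small set. Telescoping over letters gives the same kind of expression on short sets.

For $y=z_1\cdots z_n$, with the $z_i$ in a short subset of $JE(A)$, put $z_i'=\psi'z_i(s)$. Then
$$y-\kappa(y(s))=\sum_iz_1'\cdots z_{i-1}'(z_i-z_i')z_{i+1}\cdots z_n+(1-\psi)z_1'\cdots z_n'.$$
Now (1.1) proves (7.2).

Let $W\subset X(T\mathcal B_s)$ be a normed subspace, spanned by a small disk, on which $\partial$ acts boundedly. Apply (7.2) to $y=\partial\kappa(w)$ for $w$ in this disk. It shows that $\kappa$ induces a chain map $W^c\to\Phi(P)$ for large $P$.

**Step 2: the class $\zeta$.** Let $E'$ consist of the functions $a:K\to A$ for which $(g,k)\mapsto g\cdot a(k)$ is smooth on $G\times K$, with the corresponding small families. It is a normed admissible algebra for the group $K$, by the argument of §2.

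Convolution with an $\operatorname{Ad}K$-invariant approximate identity in $C_c^\infty(G)$ gives maps $E_0^K(A)\to E'$ as in Proposition 4. By (6.1) and (6.2) for $K$,
$$HL_0^K(\mathbb C,A)=\varinjlim_{P'}H_0\operatorname{Hom}(\mathcal E_K,P'^c),$$
where $P'$ runs over the $K$-pieces of $X(E')$.

Let $p$ be the projection onto a left-$K$-invariant unit vector in $C_c^\infty(G)$. The map $a\mapsto a(s)\otimes p$ is a bounded homomorphism $E'\to\mathcal B_s$ commuting with $\theta$.

It maps each $P'=\langle\Sigma\rangle$ boundedly into a space $W$ as in Step 1. Indeed, take the hull of the elements $s^{-k}\partial^jy$, where $k\ge0$, $j\in\{0,1\}$, and $y$ lies in the image of $K\Sigma$. This hull is small because $K$ is compact.

Evaluating at $1\in\mathcal E_K$ and applying $\kappa$ now gives
$$\nu_A:K_0^K(A)\xrightarrow{\mathrm{ch}}HL_0^K(\mathbb C,A)\longrightarrow\mathsf H(A).$$
This map is natural for $G$-equivariant $*$-homomorphisms, and hence on $KK^G$ by (3.2).

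Put $\zeta=\nu_{\mathbb C}(1)$. Then $\mathrm{ch}(x)\zeta=\nu_{\mathbb C}(x|_K)$. The second arrow above turns multiplication by $f\in\mathcal R(K)$ into multiplication by $f(s)$. So part (c) for $K$ gives (7.1).

**Step 3: $\zeta\ne0$.** Define $E^1\subset E(\mathbb C)$ by using the Banach algebra of trace-class operators in the definitions of smoothness and smallness. Keep the supremum of the operator norm as its norm. The Leibniz argument for $(*)$ still applies, since $\|ab\|_1\le\|a\|\|b\|_1$, and likewise with the factors reversed.

Let $R_n$ be the operators of the unitary right regular representation associated with an approximate identity in $C_c(G)$. They commute with $G$, converge strongly to $1$, and are Hilbert–Schmidt on $L^2(L)$ for each compact $L$. Thus $a\mapsto R_naR_n^*$ satisfies Proposition 4, and $\mathsf H(E^1)\cong\mathsf H(\mathbb C)$.

The projection $p$ is smooth in trace norm, so the construction of $\zeta$ takes place in $X(E^1)$. Let $U_s$ be left translation by $s$ on $L^2G$. Consider the bounded functional on $X(E^1)_0$ given by
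$$y\longmapsto\operatorname{Tr}\big(U_s\,\tau(y)(s)\big).$$
It vanishes on $\mathfrak mX(E^1)_0$. By cyclicity of the trace it also vanishes on $\partial X(E^1)_1$, and hence on $\partial^2X(E^1)_0$. So it defines a functional on $\mathsf H(E^1)$.

By (6.2), $\zeta$ comes from a cycle in $P'^c$ whose image under $\tau$ is $1$. The functional therefore takes the value $\operatorname{Tr}(U_sp)=1$ on $\zeta$. This proves (d) and completes the proof of the Theorem. ∎
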